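\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\p}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\dv}{\operatorname{div}}

\title[Turnpike for MFG of Choquard-type]{The global turnpike property for Mean-Field Games with aggregation of Choquard-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider time-dependent Mean-Field Games in $\R^N$ with quadratic Hamiltonian, in which the players attract each other through a Riesz kernel of order $\al$. The coupling is singular, anti-monotone and arbitrarily strong. We work in the mass-subcritical regime with $\al\ge2$, which is the whole regime if $N\ge4$ and includes the Coulomb kernel in $\R^3$. We prove that every Nash equilibrium on $[0,T]$ with compactly supported initial density is exponentially close to the ergodic ground state, away from the two ends of the time interval. This holds for a class of radial confining potentials, and also without any potential, under a geometric condition on the final cost. The data need not be small or symmetric, and the equilibrium need not minimize the energy. The main step is a Liouville theorem: every tight equilibrium defined for all times is stationary. In the mass-supercritical regime we construct equilibria which disperse.
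\end{abstract}

\maketitle

\section{Introduction}

This paper is about the behavior, as $T\to+\infty$, of the Mean-Field Games system
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu-\Delta u+\frac12|\nabla u|^2=V(x)-K_\al*m\\
\partial_tm-\Delta m-\dv(m\nabla u)=0\\
\int_{\R^N}m(t)\,dx=M,\quad m\ge0
\end{cases}
\end{equation}
set in $(0,T)\times\R^N$, with the initial and final conditions
\begin{equation}\label{data}
m(0)=m_0,\qquad u(T)=u_f.
\end{equation}
Here $M>0$ is arbitrary and $K_\al(x)=|x|^{\al-N}$. The question is whether its solutions approach those of the ergodic system
\begin{equation}\label{erg}
\begin{cases}
-\Delta \bar u+\frac12|\nabla \bar u|^2+\la=V(x)-K_\al*\bar m\\
-\Delta \bar m-\dv(\bar m\nabla \bar u)=0,\qquad \int_{\R^N}\bar m\,dx=M.
\end{cases}
\end{equation}
Unless otherwise stated, we assume that
\begin{equation}\label{alpha}
N\ge3,\qquad N-2<\al<N,\qquad \al\ge2,
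\end{equation}
and that $V\ge0$ is a smooth radial function such that
\begin{equation}\label{V}
D^2V\in L^\infty(\R^N),\qquad r^3V'(r)\text{ is nondecreasing},\qquad\text{either $V\equiv0$ or $V$ is coercive}.
\end{equation}
Examples are $0$, $|x|^2$ and $(1+|x|^2)^\theta$ with $0<\theta<1$.

Mean-Field Games are due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. In the game behind \eqref{mfg}, a player moves according to $dX_t=-v_t\,dt+\sqrt2\,dB_t$ and pays
\[
\mathbb E\Big[\int_0^T\Big(\frac{|v_t|^2}2+V(X_t)-K_\al*m(t,X_t)\Big)dt+u_f(X_T)\Big],
\]
so that crowded regions are cheaper. Solutions of \eqref{mfg}--\eqref{data} are the Nash equilibria. The ergodic system was studied, for all power Hamiltonians, by Bernardini and Cesaroni \cite{BC}, see also \cite{Be,KTZZ}. For coercive $V$ they showed that it has a solution for every mass in the \emph{mass-subcritical regime}, which in our case is $\al>N-2$.

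The substitution $\bar u=-2\log Q$, $\bar m=Q^2$ turns \eqref{erg} into the Choquard equation
\begin{equation}\label{cho}
-2\Delta Q+(V-\la)Q=(K_\al*Q^2)Q.
\end{equation}
It is classical (see \cite{Lieb,Lions}) that for $\al>N-2$ the energy
\[
\int_{\R^N}\big(2|\nabla v|^2+Vv^2\big)dx-\frac12D(v^2),\qquad D(f):=\int_{\R^N}f\,(K_\al*f)\,dx,
\]
has a minimizer under the constraint $\int v^2=M$ which is positive, bounded, smooth, radial and nonincreasing. We fix such a \emph{ground state} $Q$, and $(\bar u,\bar m,\la)$ will always be the corresponding solution of \eqref{erg}.

An ergodic system is meant to describe games with a long horizon. For couplings which are monotone in the sense of Lasry and Lions, this is justified by the exponential turnpike property \cite{CLLP,Por}. The property persists for mildly non-monotone or weak interactions \cite{CP,CCDE} and for displacement monotone games \cite{CM}. Convergence results of a different type are known for some deterministic games \cite{BK} and for discounted potential games \cite{Ho}. In general, however, non-monotone games need not settle down: there are time-periodic equilibria \cite{CN}, and even minimizers may stay away from stationary states \cite{Ma}. For strong aggregation, the results closest to ours are those of Cesaroni and Cirant \cite{CC} and of Cirant and De Bernardi \cite{CDB}. They are local, since they concern equilibria which are assumed to remain in a neighborhood of a stable stationary state. On formal grounds, Ullmo, Swiecicki and Gobron \cite{USG} describe a strongly aggregating population as a soliton which forms quickly and persists until shortly before the final time.

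We prove that this picture is correct for all the equilibria of \eqref{mfg}--\eqref{data}. By a \emph{classical solution} of \eqref{mfg} on an open interval $J$ we mean a pair $u,m\in C^{1,2}(J\times\R^N)$, with $m$ bounded on $J'\times\R^N$ for every compact $J'\subset J$. When \eqref{data} is imposed, we also require that $u$ and $m$ be continuous and $m$ be bounded on $[0,T]\times\R^N$. A solution on $J=\R$ is called \emph{eternal}. It is \emph{tight} if
\[
\lim_{r\to+\infty}\ \sup_{t\in\R}\int_{|x|>r}m(t,x)\,dx=0.
\]
Our first result is a Liouville theorem.

\begin{theorem}\label{liouville}
Assume \eqref{alpha} and \eqref{V}, and let $(u,m)$ be a tight eternal solution of \eqref{mfg}. Then there exist $z\in\R^N$ and $c\in\R$ such that
\[
m(t,x)=\bar m(x-z),\qquad u(t,x)=\bar u(x-z)-\la t+c.
\]
If $V$ is coercive, then $z=0$.
\end{theorem}

In particular, every equilibrium with time-periodic density is stationary. Moreover \eqref{erg} has only one solution with bounded density, up to the obvious invariances. For $V\equiv0$ this last consequence is known: it is the uniqueness of positive solutions of \eqref{cho}, proved in \cite{Lieb,MZ} for the Coulomb kernel and recently for every $\al$, see \cite{FLZ,XZZ}. Tightness cannot be dropped, since for $V\equiv0$ the ground state can travel at any constant speed.

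We come to the finite horizon problem. We assume that, for some $R>0$,
\begin{equation}\label{hdata}
0\le m_0\in C_c(B_R),\qquad\int_{\R^N}m_0\,dx=M,\qquad u_f\in C(\R^N)\text{ is bounded from below}.
\end{equation}
When $V\equiv0$, and only in this case, we also ask that the final cost does not reward going far away:
\begin{equation}\label{huf}
u_f(x)\ge u_f(y)\quad\text{whenever every point of $B_R$ is closer to $y$ than to $x$}.
\end{equation}
This holds if $u_f$ is constant, if it is any nonpositive function supported in $B_R$, or if it is a nondecreasing function of the distance from an arbitrary target set contained in $B_R$. Our main result is the following.

\begin{theorem}\label{turnpike}
Assume \eqref{alpha}, \eqref{V}, \eqref{hdata}, and also \eqref{huf} if $V\equiv0$. Then \eqref{mfg}--\eqref{data} has a classical solution for every $T>0$. Moreover, there exist positive constants $\omega$, $C$ and $C_r$, independent of $T$, such that every classical solution satisfies, for $1\le t\le T-1$ and $r>0$,
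\begin{align}
\|m(t)-\bar m(\cdot-z(t))\|_{L^1\cap L^\infty(\R^N)}&\le C\big(e^{-\omega t}+e^{-\omega(T-t)}\big),\label{t1}\\
\|\nabla u(t)+\dot z-\nabla\bar u(\cdot-z(t))\|_{L^\infty(B_r)}&\le C_r\big(e^{-\omega t}+e^{-\omega(T-t)}\big),\label{t2}\\
|u(t,0)-\la(T-t)|&\le C.\label{t3}
\end{align}
The center $z(t)$ is as follows:
\begin{itemize}
\item[i.] if $V$ is coercive, then $z\equiv0$;
\item[ii.] if $V\equiv0$, then $z(t)$ is the barycenter of $m(t)$. It is an affine function of $t$ with values in $\overline B_R$, and it is constant if $u_f$ is constant.
\end{itemize}
\end{theorem}

In case ii. the population is held together only by its own attraction. The mass-critical exponent of \cite{BC} is the exact threshold for this to happen for all masses and data, as the next result and Remark \ref{critical} show.

\begin{prop}\label{disp}
Let $0<\al<N-2$, $V\equiv0$ and $u_f\equiv0$. For every $M>0$ there exists $m_0\in C_c^\infty(\R^N)$ with mass $M$ such that, for every $T>0$, problem \eqref{mfg}--\eqref{data} has a classical solution with $m(t)\le2e^{t\Delta}m_0$. In particular $\|m(t)\|_\infty\le Ct^{-N/2}$, with $C$ independent of $T$.
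\end{prop}

Let us describe the proofs. The functions $\p=e^{-u/2}$ and $\psi=m/\p$ solve a backward and a forward heat equation with the same potential, and the resulting system is cooperative. We show that tight eternal solutions are radial by moving planes, adapting to the forward-backward setting ideas of \cite{BN,MZ,Pol}. The central observation is that the best response of the players then preserves an order. If the attracting force is at all times weaker than the force which holds the dilated state $\ka^{N/2}Q(\ka x)$, then $m(t)$ is less concentrated than that state, and so it generates a weaker force. The holding force scales like $\ka^3$ and the generated one like $\ka^{N-\al+1}$. For $\al>N-2$ this mismatch drives $\ka$ to $1$ from both sides. The last step is in the spirit of Krasnosel'skii's uniqueness argument for monotone sublinear maps, and comparison of radial masses was used for aggregation-diffusion equations in \cite{KY}. To prove Theorem \ref{turnpike}, we show that the population can neither split nor spread, uniformly in $T$. Theorem \ref{liouville} then brings every equilibrium close to the ground state, and a local energy argument, related to those in \cite{CC,CDB}, gives the rate.

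Three questions remain open. The first is the mass-subcritical range with $\al<2$, which occurs only for $N\le3$, and where $K_\al$ is not superharmonic. The second is the case of the non-quadratic Hamiltonians of \cite{BC}. The third is the case of initial densities with unbounded support when $V\equiv0$ (for coercive $V$, see Remark \ref{noncompact}).

Section 2 collects the a priori estimates and the tools for reflections. Theorem \ref{liouville} is proved in Section 3, and Theorem \ref{turnpike} and Proposition \ref{disp} in Section 4.

From now on we write $K=K_\al$ and $s=N-\al$. Thus \eqref{alpha} reads $0<s<2$ and $s\le N-2$, and it implies $2s<N$. The values of the positive constants $c$ and $C$ may vary, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Preliminaries}

\subsection{The force generated by the Riesz kernel}

Let $f\in L^1\cap L^\infty(\R^N)$. Splitting the kernel at a suitable radius gives
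\begin{equation}\label{riesz}
\|K*f\|_\infty\le C\|f\|_1^{1-s/N}\|f\|_\infty^{s/N}.
\end{equation}
In the same way $\|\nabla K*f\|_\infty\le C(\|f\|_1+\|f\|_\infty)$, because $s+1<N$. We define the mean inward force
\[
F[f](r):=-\frac{d}{dr}\Big(\frac1{|\partial B_r|}\int_{\partial B_r}K*f\Big).
\]

\begin{lemma}\label{force}
Let $f\in L^1\cap L^\infty(\R^N)$. Then:
\begin{itemize}
\item[i)] $|F[f](r)|\le C(\|f\|_1+\|f\|_\infty)\min\{r,r^{-s-1}\}$;
\item[ii)] if $f\ge0$, then $F[f](r)\ge cr^{-s-1}\int_{B_r}f$ and $F[f](r)\ge c\min\{r,r^{-s-1}\}\inf_{B_2}f$;
\item[iii)] if $\int_{B_r}f\ge0$ for all $r>0$, then $F[f]\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The measure $\varpi=-\Delta K$ is a positive multiple of the Dirac mass if $\al=2$, and of $|x|^{-s-2}dx$ if $\al>2$. By the divergence theorem,
\[
|\partial B_r|\,F[f](r)=\int_{B_r}\varpi*f\,dx=\int_{\R^N}\varpi(B_r(y))f(y)\,dy.
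\]
The function $y\mapsto\varpi(B_r(y))$ is nonnegative, radial and nonincreasing, so iii) follows from the layer cake formula. It is at most $Cr^{\al-2}$, and it is at least $cr^{\al-2}$ for $|y|<r$. Finally $\|\varpi*f\|_\infty\le C(\|f\|_1+\|f\|_\infty)$, and $\varpi*f\ge c\inf_{B_2}f$ in $B_1$ if $f\ge0$. These facts give i) and ii).
\end{proof}

\subsection{The Hopf-Cole transformation}

Given a classical solution of \eqref{mfg}, we set
\[
\p=e^{-u/2},\qquad\psi=m/\p,\qquad W=K*m,\qquad U=\tfrac12(W-V).
\]
A direct computation gives
\begin{equation}\label{hc}
-\partial_t\p-\Delta\p=U\p,\qquad\partial_t\psi-\Delta\psi=U\psi,\qquad m=\p\psi,
\end{equation}
and
\begin{equation}\label{current}
\partial_tm+\dv j=0,\qquad j:=\psi\nabla\p-\p\nabla\psi.
\end{equation}
Reversing time exchanges $\p$ and $\psi$, so we often argue for $\psi$ only.

By Scheff\'e's lemma, $t\mapsto m(t)$ is continuous in $L^1$. Hence $W$ is continuous, and it is Lipschitz in $x$. By bootstrap, $\p$ and $\psi$ are smooth in $x$, and their space derivatives are $C^1$ in $t$. We use freely the interior estimates, which bound $\partial_t\psi$, $\nabla\psi$ and $D^2\psi$ by a polynomial in $|x|$ times a local supremum of $\psi$.

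For $\tau<t$, let $G(t,\tau)$ be the Feynman-Kac propagator of $\partial_t-\Delta-U$, and let $S_\tau=e^{\tau(\Delta-V/2)}$. In the sense of kernels,
\begin{equation}\label{kernels}
S_{t-\tau}\le G(t,\tau)\le e^{\frac12\int_\tau^t\|W\|_\infty}S_{t-\tau},\qquad S_\tau\le e^{\tau\Delta}.
\end{equation}
If $\xi$ is the bridge of $\sqrt2B$ on $[0,\tau]$ from $0$ to $0$, then
\begin{equation}\label{bridge}
S_\tau(x,y)=(4\pi\tau)^{-N/2}\,\mathbb E\exp\Big(-\frac{|x-y|^2}{4\tau}-\frac12\int_0^\tau V\big(y+\tfrac\theta\tau(x-y)+\xi_\theta\big)d\theta\Big).
\end{equation}
By Jensen's inequality, $S_\tau(x,y)\ge ce^{-C(|x|^2+|y|^2)}$ for $1\le\tau\le2$. When $|U|\le C(1+|x|^2)$, a nonnegative solution of $\partial_t\psi-\Delta\psi=U\psi$ is determined by its initial value \cite{AB}. Therefore
\begin{equation}\label{prop}
\psi(t)=G(t,\tau)\psi(\tau),\qquad\p(\tau)=G(t,\tau)^*\p(t).
\end{equation}
In particular $\psi>0$ in $J\times\R^N$.

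\begin{lemma}\label{bary}
Let $V\equiv0$. Assume that, locally uniformly in time, $\p$ is bounded and $\psi$ decays exponentially. Then $z(t)=\frac1M\int xm(t)\,dx$ is affine, and $M\dot z=2\int\psi\nabla\p\,dx$.
\end{lemma}

\begin{proof}
By \eqref{current}, $M\dot z=\int j=2\int\psi\nabla\p$. By \eqref{hc}, $\frac d{dt}\int\psi\nabla\p=-\frac12\int m\,(\nabla K*m)$, which vanishes since $\nabla K$ is odd.
\end{proof}

\subsection{Universal bounds on $m$ and compactness}

The next bound does not depend on the data. We state it in a form which also covers truncated couplings.

\begin{lemma}\label{linf}
Let $\p,\psi>0$ satisfy \eqref{prop} on an open interval $J$. Assume that $m=\p\psi$ has mass $M$ and is bounded locally in time, and that $0\le W\le K*m$. Then, with $d(t)=\min\{1,\operatorname{dist}(t,\partial J)\}$,
\[
\|m(t)\|_\infty\le Cd(t)^{-N/2},\qquad\|W(t)\|_\infty\le Cd(t)^{-s/2},
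\]
where $C=C(N,\al,M,V)$.
\end{lemma}

\begin{proof}
By exhaustion we may assume that $\Lambda:=\sup_Jd(t)^{N/2}\|m(t)\|_\infty$ is finite, and we may suppose $\Lambda\ge1$. Let $0<\tau\le d(t)/2$ and $n=S_\tau\p(t+\tau)\cdot S_\tau\psi(t-\tau)$.

Sums and products of log-convex functions are log-convex. Since $D^2V$ is bounded, \eqref{bridge} shows that $e^{C|x|^2/\tau}n(x)$ is log-convex. Hence $n(x)\le C(n(x+y)+n(x-y))$ for $|y|\le\sqrt\tau$. Averaging in $y$ gives $\|n\|_\infty\le C\tau^{-N/2}\int n$. By \eqref{kernels} we have $n\le m(t)\le n\exp\big(\frac12\int_{t-\tau}^{t+\tau}\|W\|_\infty\big)$. So $\int n\le M$, and \eqref{riesz} yields
\[
\|m(t)\|_\infty\le C\tau^{-N/2}\exp\big(C\tau\Lambda^{s/N}d(t)^{-s/2}\big).
\]
For $\tau=\frac12d(t)\Lambda^{-s/N}$ the exponent is bounded, and we get $\Lambda\le C\Lambda^{s/2}$. Since $s<2$, this bounds $\Lambda$. The estimate on $W$ follows from \eqref{riesz}.
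\end{proof}

For tight solutions, the Harnack inequality holds in both directions of time.

\begin{lemma}\label{harnack}
Let $(u,m)$ be a classical solution on $(t-3,t+3)$ with $\int_{B_L}m(t\pm2)\ge\frac34M$. Then, in $[t-1,t+1]\times B_r$,
\[
m\asymp1,\qquad\p\asymp\p(t,0),\qquad\psi\asymp\psi(t,0),
\]
with constants depending only on $r,L,N,\al,M,V$.
\end{lemma}

\begin{proof}
The measure $\p(t+2,x)\,G(t+2,t-2)(x,y)\,\psi(t-2,y)\,dx\,dy$ has marginals $m(t\pm2)$. So it gives mass at least $M/2$ to $B_L\times B_L$. The kernel is bounded, whence
\[
\sup_{B_L}\p(t+2)\cdot\sup_{B_L}\psi(t-2)\ge c.
\]
By the parabolic Harnack inequality, $\p(P_1)\psi(P_2)\ge c$ for any two points $P_1,P_2$ of the cylinder. Taking $P_1=P_2$ gives $m\ge c$. Dividing by $m(P_1)\le C$ gives $\psi(P_2)\ge c\psi(P_1)$, and similarly for $\p$.
\end{proof}

\begin{obs}\label{compact}
Let $(u_k,m_k)$ be classical solutions on intervals $J_k$ which invade $\R$, and assume that the family $\{m_k(t):t\in J_k,\ k\in\mathbb N\}$ is tight. Add a constant to $u_k$ so that $u_k(0,0)=0$. By Lemmas \ref{linf} and \ref{harnack} and the interior estimates, a subsequence converges locally uniformly. By tightness $m_k(t)$ converges in $L^1$, so $W_k(t)$ converges uniformly by \eqref{riesz}. The limit is therefore a tight eternal solution.
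\end{obs}

\subsection{Decay estimates in a potential well}

Let $\la_1$ be the first Dirichlet eigenvalue of $B_1$. We say that $U$ \emph{has a well} on an interval $I$ if there are $2\le\ell\le\rho$, $\de\in(0,1]$ and $\beta\in C(I)$ such that, for $t\in I$,
\begin{equation}\label{well}
U(t)\ge\beta(t)+2\de+\la_1\ell^{-2}\ \text{ in }B_\ell,\qquad U(t)\le\beta(t)\ \text{ in }\R^N\setminus B_\rho.
\end{equation}
In this case we denote by $G_\beta$ the propagator with potential $\min\{U,\beta\}$. We also set
\[
a(t)=\int_{B_\ell}\chi\,\p(t)\,dx,\qquad b(t)=\int_{B_\ell}\chi\,\psi(t)\,dx,
\]
where $\chi$ is the first Dirichlet eigenfunction of $B_\ell$, with $\chi(0)=1$.

\begin{lemma}\label{decay}
Assume \eqref{well}. Then, for $\tau<t$ in $I$,
\begin{equation}\label{gap}
G_\beta(t,\tau)\le\frac{b(t)}{b(\tau)}\,e^{-2\de(t-\tau)}e^{(t-\tau)\Delta}.
\end{equation}
If moreover $(U-\beta)^+\psi\le Ab$ in $I\times\R^N$, then for $t_0<t$ in $I$
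\begin{equation}\label{tail}
0\le\psi(t)-G_\beta(t,t_0)\psi(t_0)\le A\de^{-1}b(t)\,e^{-\sqrt\de(|x|-\rho)}.
\end{equation}
The same holds for $\p$ and $a$, with time reversed.
\end{lemma}

\begin{proof}
The extension of $\chi$ by zero satisfies $\Delta\chi\ge-\la_1\ell^{-2}\chi$. Hence $b'\ge(\beta+2\de)b$, and \eqref{gap} follows from $G_\beta(t,\tau)\le e^{\int_\tau^t\beta}e^{(t-\tau)\Delta}$. By Duhamel's formula, the middle term in \eqref{tail} equals
\[
\int_{t_0}^tG_\beta(t,\tau)\big[(U-\beta)^+\psi\big](\tau)\,d\tau.
\]
The bracket is at most $Ab(\tau)e^{-\sqrt\de(|x|-\rho)}$. Comparing with $e^{-\sqrt\de\,x\cdot\mathbf e}$ for every unit vector $\mathbf e$, we have
\begin{equation}\label{heatexp}
e^{\theta\Delta}e^{-\sqrt\de|x|}\le e^{\de\theta}e^{-\sqrt\de|x|}\qquad\text{for }\theta>0.
\end{equation}
Now \eqref{tail} follows from \eqref{gap}.
\end{proof}

\subsection{Reflections}

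Fix a unit vector $\mathbf e$ and $h\ge0$. Let $\Sigma_h=\{x\cdot\mathbf e>h\}$, let $x^h$ be the reflection of $x$ across $\partial\Sigma_h$, and let $f^h(x)=f(x^h)$. In $\Sigma_h$ we define
\[
p=\p-\p^h,\qquad q=\psi-\psi^h,
\]
and we extend $p^+$ and $q^+$ by zero to $\R^N$. We also set
\[
\mathcal B_h(t)=\{p^+(t)+q^+(t)>0\},\qquad\Gamma(t)=\sup_{\Sigma_h}\,(W-W^h)^+(t).
\]
In $\Sigma_h$ we have $V\ge V^h$ and
\begin{align}
(\partial_t-\Delta-U)q&=(U-U^h)\psi^h,\label{eqq}\\
(W-W^h)(x)&=\int_{\Sigma_h}\big(K(x-y)-K(x^h-y)\big)(m-m^h)(y)\,dy.\label{refl}
\end{align}
The kernel in \eqref{refl} is strictly positive and smaller than $K(x-y)$. Since $\psi^h<\psi$ where $q>0$, Kato's inequality gives, in the sense of distributions in $J\times\R^N$,
\begin{equation}\label{kato}
(\partial_t-\Delta-U)q^+\le\tfrac12\Gamma\psi,\qquad(-\partial_t-\Delta-U)p^+\le\tfrac12\Gamma\p.
\end{equation}
Moreover $m-m^h\le p^+\psi+\p q^+$ in $\Sigma_h$, and so
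\begin{equation}\label{Gamma}
\Gamma(t)\le\|K*(p^+\psi+\p q^+)(t)\|_\infty.
\end{equation}

\begin{lemma}\label{touch}
Assume that $p,q\le0$ in $J\times\Sigma_h$, and that one of them vanishes at a point $(t_0,x_0)\in J\times\Sigma_h$. Then $p(t_0)\equiv q(t_0)\equiv0$ and $V\equiv V^h$.
\end{lemma}

\begin{proof}
We have $m\le m^h$, hence $W\le W^h$ in $\Sigma_h$. At the interior maximum point $(t_0,x_0)$, equation \eqref{eqq} or its analogue for $p$ gives $U\ge U^h$. So $W=W^h$ and $V=V^h$ at this point. By \eqref{refl} we get $m(t_0)\equiv m^h(t_0)$, which forces $p(t_0)\equiv q(t_0)\equiv0$. The argument now applies at every $x_0\in\Sigma_h$, and gives $V\equiv V^h$.
\end{proof}

\section{Symmetry and rigidity of eternal solutions}

In this section $(u,m)$ is a tight eternal solution. Constants may depend on it, but not on $t$.

\subsection{Decay and radial symmetry}

\begin{lemma}\label{etdecay}
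The potential $U$ has a well on $\R$, with $\beta$ constant, $a(t)\asymp\p(t,0)$ and $b(t)\asymp\psi(t,0)$. Moreover, for some $\nu>0$,
\begin{equation}\label{twosided}
ce^{-C|x|^2}\le\frac{\p(t,x)}{\p(t,0)}\le Ce^{-\nu|x|},\qquad ce^{-C|x|^2}\le\frac{\psi(t,x)}{\psi(t,0)}\le Ce^{-\nu|x|}.
\end{equation}
\end{lemma}

\begin{proof}
By tightness and Lemma \ref{linf}, $W\ge2c_0(1+|x|)^{-s}$ for some $c_0>0$, and $W\to0$ as $|x|\to\infty$, uniformly in $t$. Since $s<2$, we can fix $\ell\ge2$ such that $3\de:=c_0(1+\ell)^{-s}-\la_1\ell^{-2}\in(0,1)$. Then \eqref{well} holds with $\beta=\de-V(\ell)/2$ and $\rho$ large. By Lemma \ref{harnack}, $b(t)\asymp\psi(t,0)$ and $(U-\beta)^+\psi\le Cb$.

Fix $t$ and a bounded set $E$. We split $\psi(t_0)$ at $|y|=L$, and use \eqref{gap} for the inner part and $G_\beta\le G$ for the outer one. This gives
\[
\int_E\p(t)\,G_\beta(t,t_0)\psi(t_0)\,dx\le C_Lb(t)e^{-2\de(t-t_0)}\int_E\p(t)\,dx+\int_{|y|>L}m(t_0)\,dy.
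\]
By tightness, the left-hand side tends to $0$ as $t_0\to-\infty$. So \eqref{tail} gives the upper bound. The lower bound follows from $\psi(t)\ge S_1\psi(t-1)$ and Lemma \ref{harnack}.
\end{proof}

The lemma applies in particular to the ground state, so $ce^{-C|x|^2}\le Q\le Ce^{-\nu|x|}$. If $V\equiv0$, the barycenter of $m(t)$ is affine by Lemma \ref{bary} and bounded by \eqref{twosided}, hence it is constant. After a translation, we assume that it is the origin.

\begin{prop}\label{radial}
For every $t$, the functions $\p(t)$ and $\psi(t)$ are radial and nonincreasing.
\end{prop}

\begin{proof}
It is enough to prove that $p,q\le0$ in $\R\times\Sigma_h$ for every direction $\mathbf e$ and every $h\ge0$. Let
\[
X_h=\sup_t\Big(\frac{\|p^+(t)\|_\infty}{a(t)}+\frac{\|q^+(t)\|_\infty}{b(t)}\Big)<+\infty,\qquad\e_h=\sup_t\int_{\mathcal B_h(t)}e^{-\nu|x|}dx.
\]
We first show that $X_h=0$ whenever $\e_h$ is below a threshold independent of $h$. Since $ab\asymp1$, we have $p^+\psi+\p q^+\le CX_he^{-\nu|x|}\mathbf 1_{\mathcal B_h}$. Hence $\Gamma\le CX_h\e_h^{1-s/N}$, by \eqref{Gamma} and \eqref{riesz}. Then \eqref{kato} gives
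\[
\big(\partial_t-\Delta-\min\{U,\beta\}\big)q^+\le CX_h\,b(t)\big(\mathbf 1_{\mathcal B_h(t)\cap B_\rho}+\e_h^{1-s/N}\big),
\]
where $|\mathcal B_h(t)\cap B_\rho|\le C\e_h$. We apply Duhamel's formula from a time $t_0$, use \eqref{gap}, and let $t_0\to-\infty$:
\[
\frac{\|q^+(t)\|_\infty}{b(t)}\le CX_h\int_0^\infty e^{-2\de\theta}\big(\min\{1,\e_h\theta^{-N/2}\}+\e_h^{1-s/N}\big)d\theta.
\]
The same holds for $p^+$. Thus $X_h\le C(\e_h^{2/N}+\e_h^{1-s/N})X_h$, which proves the claim.

In particular $X_h=0$ for $h$ large. Let $h_0$ be the smallest nonnegative number such that $X_h=0$ for all $h\ge h_0$, and suppose that $h_0>0$. We claim that for every compact $E\subset\Sigma_{h_0}$, at $h=h_0$,
\begin{equation}\label{strict}
\sup_{\R\times E}p/a<0,\qquad\sup_{\R\times E}q/b<0.
\end{equation}
Otherwise, by Remark \ref{compact}, suitable time translates converge to an eternal solution to which Lemma \ref{touch} applies. If $V$ is coercive this is absurd: being symmetric about two parallel hyperplanes, $V$ would be periodic in the direction $\mathbf e$. If $V\equiv0$, the limit density is symmetric about $\partial\Sigma_{h_0}$ at some time. This is absurd too, because by \eqref{twosided} its barycenter is still the origin.

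The functions $\p/a$ and $\psi/b$ are locally Lipschitz in $x$, uniformly in $t$. So \eqref{strict} implies that $\mathcal B_h(t)\cap E=\emptyset$ for all $t$, if $h$ is close to $h_0$. Choosing $E$ large, we find that $\e_h$ is below the threshold for all such $h$. This contradicts the definition of $h_0$.
\end{proof}

\subsection{Comparison with dilations of the ground state}

Let $\mu=-\la/2$, $\bar U=\frac12(K*Q^2-V)$ and $\bar F=F[Q^2]$. For $\ka>0$ we set
\[
Q_\ka(x)=\ka^{N/2}Q(\ka x),\qquad U_\ka(x)=\ka^2\bar U(\ka x).
\]
Then $\int Q_\ka^2=M$ and
\begin{equation}\label{scal}
\Delta Q_\ka+U_\ka Q_\ka=\ka^2\mu Q_\ka,\qquad-2U_\ka'(r)=\ka^3(\bar F+V')(\ka r),\qquad F[Q_\ka^2](r)=\ka^{s+1}\bar F(\ka r).
\end{equation}
Differentiating the last identity at $\ka=1$, we get
\begin{equation}\label{Fprime}
(s+1)\bar F+r\bar F'=F[\dv(xQ^2)].
\end{equation}
By Lemma \ref{force}, it follows that $\bar F\asymp\min\{r,r^{-s-1}\}$ and $|r\bar F'|\le C\bar F$.

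\begin{lemma}\label{mlr}
Let $\ka>0$. If $U(t)-U_\ka$ is radially nonincreasing for every $t$, then so are $\p(t)/Q_\ka$ and $\psi(t)/Q_\ka$. The same holds with ``nondecreasing'' in place of ``nonincreasing''.
\end{lemma}

\begin{proof}
Let $\iota=1$ in the first case and $\iota=-1$ in the second. Write $P=Q_\ka$ and $A=\log(\psi/P)$. By \eqref{hc} and \eqref{scal},
\[
\partial_tA=\mathcal LA+U-U_\ka+\ka^2\mu,\qquad\mathcal L:=\Delta+\nabla\log(P\psi)\cdot\nabla.
\]
Let $y=\iota\,\partial_rA$ and $Z(t,x)=\int_0^{|x|}y^+(t,r)\,dr$. We have to show that $Z\equiv0$. Since $P$ and $\psi$ are nonincreasing, \eqref{twosided} gives
\begin{equation}\label{Zbound}
0\le Z\le\log\frac{P(0)}{P(x)}+\log\frac{\psi(t,0)}{\psi(t,x)}\le C(1+|x|^2).
\end{equation}

We have $\partial_ty\le\partial_r(\iota\mathcal LA)$. At a zero of $y$, the quantity $\iota\mathcal LA$ equals $\partial_ry$ if $r>0$, and $N\partial_ry$ if $r=0$. Recall that $y(t,0)=0$. Hence $\iota\mathcal LA$ is nonnegative at the left endpoint of each component of $\{y(t,\cdot)>0\}$, and nonpositive at each finite right endpoint. Integrating over $\{y>0\}\cap(0,|x|)$, we obtain
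\[
\partial_tZ\le\mathbf 1_{\{y>0\}}\,\iota\mathcal LA=\mathcal LZ\qquad\text{a.e.}
\]
Since $Z$ and $\nabla Z$ are locally Lipschitz, this also holds in the sense of distributions.

Note that $\nabla A\cdot\nabla Z=\iota|\nabla Z|^2$. If $\iota=1$, we write $\nabla\log(P\psi)=2\nabla\log\psi-\nabla A$ and set $(n,j_n)=(m,j)$, as in \eqref{current}. If $\iota=-1$, we write $\nabla\log(P\psi)=2\nabla\log P+\nabla A$ and set $(n,j_n)=(P^2,0)$. In both cases
\[
\partial_t(nZ)+n|\nabla Z|^2\le\dv(n\nabla Z-Zj_n).
\]
We test with the square of a cut-off function and absorb the term containing $n\nabla Z$ by Young's inequality. Since $n$ and $j_n$ decay exponentially, uniformly in $t$, \eqref{Zbound} allows us to remove the cut-off. For $t_1<t_2$ we get
\begin{equation}\label{Zdiss}
\int_{\R^N}nZ(t_2)\,dx+\frac12\int_{t_1}^{t_2}\!\!\int_{\R^N}n|\nabla Z|^2\,dx\,dt\le\int_{\R^N}nZ(t_1)\,dx\le C.
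\end{equation}
Thus $\int n|\nabla Z|^2(t_k)\,dx\to0$ along some sequence $t_k\to-\infty$. On every ball, $n$ is bounded away from zero and the functions $Z(t_k)$ are uniformly Lipschitz. They vanish at the origin, so $Z(t_k)\to0$ locally uniformly. By dominated convergence $\int nZ(t_k)\,dx\to0$, and \eqref{Zdiss} with $t_1=t_k$ gives $Z\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Write $F(t,r)=F[m(t)](r)$. We claim that, for $\ka\ge1$,
\begin{equation}\label{improve}
F(t,r)\le\ka^3\bar F(\ka r)\ \text{ for all }t,r\quad\Longrightarrow\quad F(t,r)\le\ka^{s+1}\bar F(\ka r)\ \text{ for all }t,r.
\end{equation}
Indeed $\ka^3V'(\ka r)\ge V'(r)$ by \eqref{V}. So the hypothesis and \eqref{scal} imply that $U(t)-U_\ka$ is nondecreasing. By Lemma \ref{mlr}, $m(t)/Q_\ka^2$ is nondecreasing. The two densities have the same mass, hence $\int_{B_r}(Q_\ka^2-m(t))\ge0$ for all $r$. Lemma \ref{force} iii) and \eqref{scal} give the conclusion. For $\ka\le1$, the same proof gives \eqref{improve} with both inequalities reversed.

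By Lemmas \ref{force}, \ref{linf} and \ref{harnack} we have $F\asymp\bar F$. Moreover $\ka^3\bar F(\ka r)\ge c\ka^{2-s}\bar F(r)$ for $\ka\ge1$. So the hypothesis of \eqref{improve} holds for $\ka$ large. Let $\ka_+$ be the smallest $\ka\ge1$ for which it holds. By \eqref{improve} and the bound $|r\bar F'|\le C\bar F$,
\[
F(t,r)\le\ka_+^{s+1}(\ka_+/\ka)^C\,\bar F(\ka r)\qquad\text{for }\ka\le\ka_+.
\]
Since $s+1<3$, if $\ka_+>1$ the right-hand side is at most $\ka^3\bar F(\ka r)$ for $\ka$ slightly smaller than $\ka_+$. This is a contradiction. So $\ka_+=1$, that is $F\le\bar F$.

Similarly, $\ka^3\bar F(\ka r)\le C\ka^{2-s}\bar F(r)$ for $\ka\le1$, so the reversed hypothesis holds for $\ka$ small. By the same argument, the largest $\ka\le1$ for which it holds is $1$.

Therefore $F\equiv\bar F$, and $U(t)-\bar U$ is constant in $x$. Both cases of Lemma \ref{mlr} apply with $\ka=1$, so $\p(t)$ and $\psi(t)$ are multiples of $Q$. The mass constraint gives $m=Q^2$, and the first equation of \eqref{mfg} gives $u=\bar u-\la t+c$.
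\end{proof}

\section{Existence of solutions and turnpike property}

\subsection{Solution of the finite horizon problem}

We start with a fixed point construction, which works for every $\al\in(0,N)$. Assume \eqref{V} and \eqref{hdata}, and let $\Lambda\in C([0,T])$ be positive. Let $\mathcal C$ be the set of continuous functions $W$ on $[0,T]\times\R^N$ with $0\le W\le\Lambda(t)$, endowed with the uniform norm. Given $W\in\mathcal C$ and the corresponding propagator $G$, define
\[
\p(t)=G(T,t)^*e^{-u_f/2},\qquad\psi(t)=G(t,0)\big(m_0/\p(0)\big),\qquad m_W=\p\psi.
\]
Then $m_W(t)$ has mass $M$. Let $m^\circ$ be the density obtained for $W=0$, so that $m^\circ\le C_Te^{-|x|}$. By \eqref{kernels},
\begin{equation}\label{mW}
m_W\le e^{\frac12\int_0^T\|W\|_\infty}\,m^\circ.
\end{equation}
The map $W\mapsto\min\{K*m_W,\Lambda\}$ sends $\mathcal C$ into itself. It is continuous, because the Feynman-Kac formula gives $m_{W}\le e^{T\|W-W'\|_\infty}m_{W'}$. Its image is precompact, because the functions $m_W$ are locally equicontinuous on $[0,T]\times\R^N$ and satisfy \eqref{mW}. By the Schauder Fixed Point Theorem it has a fixed point, which is H\"older continuous in $x$. If $K*m_W\le\Lambda$ at this fixed point, we have a classical solution of \eqref{mfg}--\eqref{data}.

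\begin{prop}\label{exist}
Under \eqref{alpha}, \eqref{V} and \eqref{hdata}, problem \eqref{mfg}--\eqref{data} has a classical solution.
\end{prop}

\begin{proof}
By Lemma \ref{linf} and $s<2$, at a fixed point $\int_0^T\|W\|_\infty$ is bounded independently of $\Lambda$. By \eqref{mW}, so is $\|K*m_W\|_\infty$. It suffices to take for $\Lambda$ a large constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disp}]
Here $s>2$ and $m^\circ(t)=e^{t\Delta}m_0$. Take any nonnegative $m_0\in C_c^\infty$ with mass $M$, and let $\Lambda(t)=2\|K*e^{t\Delta}m_0\|_\infty$. By \eqref{riesz}, $\Lambda(t)\le C(1+t)^{-s/2}$ is integrable on $(0,\infty)$. Replacing $m_0$ by $\ka^Nm_0(\ka\,\cdot)$ multiplies its integral by $\ka^{s-2}$, so we may assume that $\int_0^\infty\Lambda\le1$. Then \eqref{mW} gives $m_W\le2m^\circ$, and hence $K*m_W\le\Lambda$.
\end{proof}

\begin{obs}\label{critical}
If $\al=N-2$, $V\equiv0$ and $M<(N-2)^2/2$, there is no ground state to converge to. Indeed a positive solution $Q\in H^1(\R^N)$ of \eqref{cho} has $\la\le0$, and Hardy's inequality gives $2\|\nabla Q\|_2^2\le D(Q^2)\le4M(N-2)^{-2}\|\nabla Q\|_2^2$.
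\end{obs}

\subsection{Localization estimates independent of the horizon}

From now on we work under the assumptions of Theorem \ref{turnpike}. We let $(u,m)$ be any classical solution of \eqref{mfg}--\eqref{data} with $T>2$, and $I=[1,T-1]$. By \eqref{prop}, $\p$ is bounded and $\psi$ has Gaussian decay.

We say that $f$ is \emph{$R$-decreasing} if $f\le f^h$ in $\Sigma_h$ for every direction $\mathbf e$ and every $h\ge R$. Condition \eqref{huf} says precisely that $\p(T)$ is $R$-decreasing. A continuous $R$-decreasing function attains its supremum in $\overline B_R$, and it satisfies
\begin{equation}\label{almost}
f(x)\le f(y)\qquad\text{if }|x|\ge|y|+2R.
\end{equation}

\begin{lemma}\label{Rdecr}
Let $V\equiv0$. Then $\p(t)$, $\psi(t)$, $m(t)$ and $W(t)$ are $R$-decreasing for every $t\in[0,T]$, and the barycenter $z(t)$ has the properties listed in Theorem \ref{turnpike} ii.
\end{lemma}

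\begin{proof}
In this proof constants may depend on the solution. For $h\ge R$ we have $q^+(0)=p^+(T)=0$. So \eqref{kato} and the comparison principle give $q^+\le\frac12\psi\int_0^t\Gamma$ and $p^+\le\frac12\p\int_t^T\Gamma$. By \eqref{Gamma} and \eqref{riesz},
\[
\int_0^T\Gamma\,dt\le C\int_0^T\Big(\int_{\mathcal B_h(t)}m\,dx\Big)^{1-s/N}dt\ \int_0^T\Gamma\,dt.
\]
Hence $\Gamma\equiv0$, and so $p,q\le0$, as soon as $\int_0^T\int_{\mathcal B_h(t)}m$ is small. This is the case for $h$ large.

Let $h_0\ge R$ be the smallest number such that $p,q\le0$ for all $h\ge h_0$, and suppose that $h_0>R$. At $h=h_0$ the right-hand side of \eqref{eqq} is nonpositive and $q(0)\not\equiv0$. By the strong maximum principle, $q<0$ in $(0,T)\times\Sigma_{h_0}$. By Lemma \ref{touch}, also $p<0$ there. Dominated convergence then gives $\int_0^T\int_{\mathcal B_h(t)}m\to0$ as $h\to h_0$, contradicting the definition of $h_0$.

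So $\p$, $\psi$ and $m$ are $R$-decreasing, and so is $W$ by \eqref{refl}. It follows that $\int(x\cdot\mathbf e-R)m\,dx\le0$ for all $\mathbf e$, that is $|z|\le R$. By Lemma \ref{bary}, $z$ is affine. If $u_f$ is constant, then $\|\nabla\p(t)\|_\infty\to0$ as $t\to T$, and so $\dot z=0$.
\end{proof}

In the rest of the paper, constants may depend on $N,\al,M,V,R,u_f$, but neither on $T$ nor on the solution.

\begin{prop}\label{local}
There exist $C,\nu,\de,\rho>0$, and $C_r>0$ for each $r\ge1$, such that for $t\in I$
\begin{gather}
\|\p(t)\|_\infty\le C_r\inf_{B_r}\p(t),\qquad\|\psi(t)\|_\infty\le C_r\inf_{B_r}\psi(t),\label{cone}\\
\psi(t,x)\le C\psi(t,0)e^{-\nu|x|},\qquad m(t,x)\le Ce^{-\nu|x|}.\label{loc1}
\end{gather}
Moreover $\p=\p^\flat+\p^\sharp$ in $I\times\R^N$, where
\begin{equation}\label{loc2}
\begin{gathered}
0\le\p^\flat\le C\p(t,0)e^{-\nu|x|},\qquad0\le\p^\sharp\le C\p(t,0)e^{-\de(T-t)},\\
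|(\partial_t+\Delta+U)\p^\flat|\le C\mathbf 1_{B_\rho}\p^\sharp.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{linf} and \eqref{kernels}, $G(t,\tau)\asymp S_{t-\tau}$ whenever $0\le\tau<t\le T$ and $t-\tau\le2$. Since $\psi(0)$ is supported in $B_R$, for $t\in[1,2]$ we get
\begin{equation}\label{start}
\psi(t,x)\le C_re^{-|x|}\inf_{B_r}\psi(t),\qquad c_r\mathbf 1_{B_r}\le\p(T-t)\le C.
\end{equation}

\emph{Step 1: proof of \eqref{cone}.} If $V\equiv0$, Lemma \ref{Rdecr} and the Harnack inequality give
\[
\|\psi(t)\|_\infty\le C\|\psi(t-\tfrac12)\|_\infty=C\sup_{B_R}\psi(t-\tfrac12)\le C_r\inf_{B_r}\psi(t).
\]
If $V$ is coercive, then $\e(L):=\sup_{|x|\ge L}S_{1/2}1$ tends to $0$ as $L\to\infty$. For $t,t+1\in I$ we have
\[
\|\psi(t+1)\|_\infty\le C\|\psi(t+\tfrac12)\|_\infty\le C\e(L)\|\psi(t)\|_\infty+C\sup_{B_L}\psi(t+\tfrac12).
\]
By the Harnack inequality, $\inf_{B_r}\psi(t+1)$ is at least $c_r\inf_{B_r}\psi(t)$, and at least $c_{r,L}\sup_{B_L}\psi(t+\frac12)$. So the ratio $\Theta(t)=\|\psi(t)\|_\infty/\inf_{B_r}\psi(t)$ satisfies
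\[
\Theta(t+1)\le C_r\e(L)\Theta(t)+C_{r,L}.
\]
We fix $L$ with $C_r\e(L)\le\frac12$ and iterate, starting from \eqref{start}. In both cases the proof for $\p$ is the same.

\emph{Step 2: a well gives decay.} Assume \eqref{well} on $I$, with $\beta\ge-C$. By \eqref{cone}, $c\|\psi(t)\|_\infty\le b(t)\le C\ell^N\psi(t,0)$. So \eqref{tail} holds with $A=C$ and $t_0=1$. By \eqref{start}, \eqref{gap} and \eqref{heatexp}, we also have $G_\beta(t,1)\psi(1)\le Cb(t)e^{-\sqrt\de|x|}$. Since $\p\le C\p(t,0)$ and $m(t,0)\le C$, we obtain
\begin{equation}\label{quant}
m(t,x)\le C\,\frac{\psi(t,x)}{\psi(t,0)}\le C\ell^N\de^{-1}e^{-\sqrt\de(|x|-\rho)},
\end{equation}
with $C$ independent of $\ell,\rho,\de$. Now set $\p^\sharp(t)=G_\beta(T-1,t)^*\p(T-1)$ and $\p^\flat=\p-\p^\sharp$. Then
\[
-(\partial_t+\Delta+U)\p^\flat=(U-\beta)^+\p^\sharp.
\]
The time-reversed forms of \eqref{gap} and \eqref{tail} give \eqref{loc2}, with constants depending on $\ell,\rho,\de$. It remains to find a well whose parameters do not depend on the solution.

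\emph{Step 3: construction of the well.} If $V$ is coercive, we take $\ell=2$, $\de=1$, $\beta=-V(2)/2-2-\la_1/4$ and $\rho$ large. This works because $0\le W\le C$ on $I$.

Let $V\equiv0$. Let $L_0$ be the smallest radius such that $\int_{B_{L_0}}m(t)\ge M/2$ for all $t\in I$. Let $L=\max\{L_0,L_1\}$, where $L_1\ge16(R+1)$ is a large constant to be fixed. By \eqref{almost}, outside $B_{L/4}$ the density $m(t)$ does not exceed its mean value on $B_{L/8}$. Hence
\[
\frac M2\le\int_{B_L}m(t)\,dx\le(1+8^N)\int_{B_{L/4}}m(t)\,dx.
\]
Let $\widetilde W(t,r)$ be the mean of $W(t)$ on $\partial B_r$. By Lemma \ref{force} ii),
\[
\widetilde W(t,L/4)-\widetilde W(t,L/2)\ge cL^{-s}.
\]
By \eqref{almost} again, $W\ge\widetilde W(t,L/4)$ in $B_{L/8}$, and $W\le\widetilde W(t,L/2)$ outside $B_{3L/4}$. Since $s<2$, if $L_1$ is large then \eqref{well} holds with
\[
\ell=L/8,\qquad\rho=3L/4,\qquad\de=cL^{-s},\qquad\beta(t)=\tfrac12\widetilde W(t,L/2)\ge0.
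\]
Now \eqref{quant} gives, for some $k=k(N,s)$ and all $t\in I$,
\[
\int_{|x|\ge7L/8}m(t)\,dx\le CL^ke^{-cL^{1-s/2}}<\frac M2,
\]
provided that $L_1$ is large. Thus $L_0\le7L/8$, which forces $L=L_1$.
\end{proof}

\subsection{Nondegeneracy of the ground state}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\R^N)$, and let $H=-\Delta-\bar U+\mu$. Then $HQ=0$. Since $Q>0$, the operator $H$ is nonnegative and its kernel is spanned by $Q$. If $V$ is coercive, $H$ has compact resolvent. If $V\equiv0$, its essential spectrum is $[\mu,\infty)$, and $\mu>0$ because $\bar U\ge c(1+|x|)^{-s}$ with $s<2$. In both cases $H\ge c>0$ on $Q^\perp$. By the minimality of $Q$, the quadratic form
\[
\mathcal Q(\eta)=\langle H\eta,\eta\rangle-D(Q\eta)
\]
is nonnegative on $Q^\perp$. For $V\equiv0$ nondegeneracy is known \cite{Le,FLZ,XZZ}, and monotone radial perturbations also play a role in \cite{FLZ}. We give a proof which allows for the potential. Its radial part is the linearization of \eqref{improve}.

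\begin{prop}\label{nondeg}
For every $\eta\perp Q$ in the form domain of $H$,
\[
\mathcal Q(\eta)\ge c\|\eta\|^2-C\Big|\int_{\R^N}xQ\eta\,dx\Big|^2.
\]
If $V$ is coercive, the last term can be omitted.
\end{prop}

\begin{proof}
Since $2s<N$, the operator $\eta\mapsto Q\,K*(Q\eta)$ is Hilbert-Schmidt, and
\begin{equation}\label{KQ}
\|K*(Q\eta)\|_\infty\le C\|\eta\|.
\end{equation}
By compactness it is enough to show that $\eta=0$, assuming that $\eta\perp Q$, that $\mathcal Q(\eta)=0$ and, if $V\equiv0$, that $\int xQ\eta=0$. Such a function solves
\begin{equation}\label{null}
H\eta=\big(K*(Q\eta)+c_1\big)Q
\end{equation}
for some $c_1\in\R$. By elliptic regularity it is bounded and smooth.

\emph{Step 1: $\eta$ is radial.} Let $f$ be the odd part of $\eta$ with respect to $\{x\cdot\mathbf e=0\}$. Then $Hf=Q\,K*(Qf)$, so $\mathcal Q(f)=0$. The function $f$ has constant sign in $\Sigma_0$. Otherwise the positivity of the kernel in \eqref{refl} would give $\mathcal Q(|f|\operatorname{sgn}(x\cdot\mathbf e))<0$.

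If $V\equiv0$, the condition $\int(x\cdot\mathbf e)Qf=0$ gives $f=0$. If $V$ is coercive, we multiply by $f$ the identity
\[
H\partial_{\mathbf e}Q-Q\,K*(Q\partial_{\mathbf e}Q)=-\tfrac12Q\,\partial_{\mathbf e}V,
\]
and find $\int fQ\,\partial_{\mathbf e}V=0$. The integrand has constant sign, and $V'(r)>0$ for $r$ large. So $f$ vanishes for $|x|$ large, and by the equation $K*(Qf)$ vanishes there too. The positivity of the kernel gives again $f=0$.

\emph{Step 2: a positivity property.} Let $f\perp Q$ be bounded and radial, with $Hf=gQ\in L^2$ and $g$ radially nonincreasing. We claim that $F[Qf]\ge0$. Indeed $\int gQ^2=0$, and therefore
\[
-|\partial B_r|\,Q^2(f/Q)'(r)=\int_{B_r}gQ^2\,dx\ge0.
\]
So $f/Q$ is nonincreasing. Since $\int Qf=0$, we get $\int_{B_r}Qf\ge0$ for all $r$, and Lemma \ref{force} iii) applies.

\emph{Step 3: conclusion.} Let $\eta_0=x\cdot\nabla Q+\frac N2Q$ and $F_0=F[Q\eta_0]$. Since $2Q\eta_0=\dv(xQ^2)$, we have $\eta_0\perp Q$, and Lemma \ref{force} gives $0\le F_0\le C\bar F$. Differentiating \eqref{scal} at $\ka=1$ and using \eqref{Fprime}, we find $H\eta_0=g_0Q$, where
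\[
-g_0'=\tfrac12(3\bar F+r\bar F')+\tfrac12r^{-2}(r^3V')'\ge F_1:=F_0+\tfrac{2-s}2\bar F.
\]
Note that $F_0\le\theta F_1$ for some $\theta<1$. By Lemma \ref{force} i), $A:=\sup_r|F[Q\eta]|/F_1$ is finite. By \eqref{null}, Step 2 applies to $f=A\eta_0\pm\eta$. It gives $|F[Q\eta]|\le AF_0\le\theta AF_1$, so $A=0$. Thus $K*(Q\eta)$ is constant, and \eqref{null} gives $\langle H\eta,\eta\rangle=0$. Hence $\eta=0$.
\end{proof}

\subsection{Exponential convergence}

\begin{proof}[Proof of Theorem \ref{turnpike}]
Existence is Proposition \ref{exist}, and the properties of $z$ are in Lemma \ref{Rdecr}. By \eqref{cone}, \eqref{start} and the interior estimates, we have $|\nabla u|\le C_r$ in $I\times B_r$ and $|u(T-1,0)|\le C$. Also $|u(t,0)-u(t',0)|\le C$ for $t,t'\in I$ with $|t-t'|\le1$. These bounds hold for $T=2$ as well. It is therefore enough to prove \eqref{t1}--\eqref{t3} when $t$ and $T-t$ exceed a fixed constant.

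\emph{Step 1: a change of frame.} If $V\equiv0$, we replace $\p$ and $\psi$ by
\[
\p(t,x+z(t))\,e^{-\dot z\cdot x/2-|\dot z|^2t/4},\qquad\psi(t,x+z(t))\,e^{\dot z\cdot x/2+|\dot z|^2t/4},
\]
and we transform $\p^\flat$ and $\p^\sharp$ like $\p$. Since $z$ is affine, this gives a new solution of \eqref{hc}, whose density has barycenter $0$. Recall that $|z|\le R$ and $|\dot z|\le2R/T$. So for $T$ large the bounds \eqref{loc1}--\eqref{loc2} remain true with different constants, except for the upper bound on $\p^\sharp$. In its place we shall use
\begin{equation}\label{sharp}
\p^\sharp\le C_r\p(t,0)\sigma\ \text{ in }B_r,\qquad\p^\sharp\psi\le C\sigma e^{-\nu|x|},\qquad\text{where }\sigma(t):=e^{-\de(T-t)}.
\end{equation}
The value $u(t,0)$ changes by a bounded amount. Thus in both cases it remains to prove \eqref{t1}--\eqref{t3} with $z\equiv0$.

\emph{Step 2: the solution is close to the ground state.} Let $w=U-\bar U=\frac12K*(m-Q^2)$. We write
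\[
\p^\flat=\hat a(t)(Q+\zeta),\qquad\psi=\hat b(t)(Q+\xi),\qquad\zeta,\xi\perp Q,
\]
and we set $Y=\|\zeta\|^2+\|\xi\|^2$. For every $\e\in(0,1)$ there is $t_*>1$, independent of $T$ and of the solution, such that on $[t_*,T-t_*]$
\begin{equation}\label{small}
Y^{1/2}+\|w\|_\infty+\sigma\le\e,\qquad\hat a\asymp\p(t,0),\qquad\hat b\asymp\psi(t,0).
\end{equation}
To see this, take any sequence of solutions and of times with $t_k\to\infty$ and $T_k-t_k\to\infty$. By \eqref{loc1} and Remark \ref{compact}, a subsequence of the time translates converges to a tight eternal solution, with barycenter $0$ if $V\equiv0$. By Theorem \ref{liouville}, this limit is the ground state. Hence $w(t_k)\to0$ uniformly. By \eqref{loc1}--\eqref{loc2}, \eqref{sharp} and dominated convergence, $\p^\flat(t_k)/\p(t_k,0)$ and $\psi(t_k)/\psi(t_k,0)$ converge to $Q/Q(0)$ in $L^2$. This proves \eqref{small}.

\emph{Step 3: a differential inequality.} On $[t_*,T-t_*]$ we have
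\[
\partial_t\xi+H\xi=(w+\mu-\hat b'/\hat b)(Q+\xi),\qquad-\partial_t\zeta+H\zeta=(w+\mu+\hat a'/\hat a)(Q+\zeta)+g,
\]
where $\|g\|\le C\sigma$. Taking scalar products with $Q$ gives
\begin{equation}\label{modul}
|\mu-\hat b'/\hat b|+|\mu+\hat a'/\hat a|\le C(\|w\|_\infty+\sigma).
\end{equation}
Let $E=\|\zeta\|^2-\|\xi\|^2$ and $\eta=\zeta+\xi$. Taking scalar products with $\xi$ and $\zeta$, we get
\begin{equation}\label{Eprime}
E'=\langle H\eta,\eta\rangle+\langle H(\zeta-\xi),\zeta-\xi\rangle-2\langle wQ,\eta\rangle+O(\e Y+\sigma Y^{1/2}).
\end{equation}
Now $m=\hat a\hat b\,(Q^2+Q\eta+\zeta\xi)+\p^\sharp\psi$. Integrating this identity gives $\hat a\hat b=1+O(Y+\sigma)$, for $\e$ small. Hence
\begin{equation}\label{rest}
m-Q^2=Q\eta+\mathcal R,\qquad\|\mathcal R\|_1\le C(Y+\sigma),\qquad\|x\mathcal R\|_1\le C(Y^{3/4}+\sigma).
\end{equation}
For the last bound we used $\|x\xi\|^2\le\||x|^2\xi\|\,\|\xi\|\le C\|\xi\|$. By \eqref{rest} and \eqref{KQ},
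\[
2\langle wQ,\eta\rangle=\int_{\R^N}(m-Q^2)\,K*(Q\eta)\,dx=D(Q\eta)+O(\e Y+\sigma Y^{1/2}).
\]
If $V\equiv0$, the barycenter of $m$ is $0$, so $|\int xQ\eta|^2=|\int x\mathcal R|^2\le C(\e Y+\sigma^2)$. We insert these estimates in \eqref{Eprime}, and use Proposition \ref{nondeg} and the inequality $H\ge c$ on $Q^\perp$. Fixing $\e$ small, we conclude that for some $c_2>0$
\begin{equation}\label{ode}
E'\ge c_2Y-C\sigma^2,\qquad|E|\le Y\le1\qquad\text{on }[t_*,T-t_*].
\end{equation}

\emph{Step 4: conclusion.} Fix $0<\omega<\min\{c_2/4,\de\}$ and $t_0\in[t_*+1,T-t_*-1]$. We multiply \eqref{ode} by $e^{-2\omega|t-t_0|}$ and integrate by parts. This gives
\[
(c_2-2\omega)\int_{t_*}^{T-t_*}Ye^{-2\omega|t-t_0|}\,dt\le C\gamma^2,\qquad\gamma:=e^{-\omega t_0}+e^{-\omega(T-t_0)}.
\]
By \eqref{rest} and \eqref{sharp}, it follows that
\[
\int_{t_0-1}^{t_0+1}\|m-Q^2\|_1\,dt\le C\gamma,\qquad\int_{t_0-1}^{t_0+1}\|\p/\hat a-Q\|_{L^1(B_{r+1})}\,dt\le C_r\gamma.
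\]
By the interior estimates, $m$ is uniformly Lipschitz in $(t,x)$, and it decays exponentially. By the same estimates and \eqref{modul}, the time derivative and the second space derivatives of $\p/\hat a$ are bounded in $B_{r+1}$. By interpolation there is $\theta=\theta(N)\in(0,1)$ such that
\[
\|m(t_0)-Q^2\|_{L^1\cap L^\infty}\le C\gamma^\theta,\qquad\|\p(t_0)/\hat a(t_0)-Q\|_{C^1(B_r)}\le C_r\gamma^\theta.
\]
Since $\nabla u=-2\nabla\p/\p$ and $\p/\hat a\ge c_r$ in $B_r$, this proves \eqref{t1} and \eqref{t2}, with $\theta\omega$ in place of $\omega$.

Finally, by \eqref{t1} and \eqref{riesz}, the integral of $\|w\|_\infty+\sigma$ over $I$ is bounded. So \eqref{modul} gives $\log\hat a(t)=\mu(T-t)+O(1)$. As $u(t,0)=-2\log\hat a(t)+O(1)$ and $\la=-2\mu$, this is \eqref{t3}.
\end{proof}

\begin{obs}\label{noncompact}
If $V$ is coercive, convergence without a rate does not require $m_0$ to have compact support. Given a cut-off function $\vartheta$, let $\psi_\vartheta(t)=G(t,0)(\vartheta\psi(0))$. The proof of Proposition \ref{local} applies to $\psi_\vartheta$ and gives $\p\psi_\vartheta\le C_\vartheta e^{-\nu|x|}$ on $I$. The remainder $m-\p\psi_\vartheta$ is nonnegative and has mass $\int(1-\vartheta)m_0$. So the densities $m(t)$, $t\in I$, are tight uniformly in $T$. By Remark \ref{compact} and Theorem \ref{liouville}, $m(t)\to\bar m$ in $L^1$ as $\min\{t,T-t\}\to\infty$, uniformly over all classical solutions with the given data.
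\end{obs}

\end{document}
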